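\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{numpar}[lemma]{}
\newenvironment{topic}[1]{\begin{numpar}\textbf{#1}}{\end{numpar}}
\newtheorem{fact}{Fact}[section]

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\spaces}{\mathcal{S}}
\newcommand{\sS}{s\mathcal{S}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Lc}{\mathsf{L}}
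\newcommand{\dd}{\mathsf{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Tri}{\operatorname{Tri}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\decbot}{\operatorname{Dec}_\bot}
\newcommand{\dectop}{\operatorname{Dec}_\top}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{Lattice intervals and the image of the classical Waldhausen construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer showed that every
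$2$-Segal space is a Waldhausen construction, provided double Segal spaces are
allowed as input. We study when a single category suffices. We prove that a
simplicial space is the Waldhausen construction of a homological
$\infty$-category (a proto-exact $\infty$-category with kernels and cokernels,
whose admissible maps are monic or epic) if and only if it is reduced and
$2$-Segal and its intervals are lattices. On such spaces the Waldhausen
construction has a fully faithful left adjoint, built from the total decalage.
For finite intervals the lattice condition cannot be weakened, and without it
there is no effective criterion: it is undecidable whether a finite $2$-Segal
set is the Waldhausen construction of a proto-exact category or
$\infty$-category, and also whether it embeds into that of a Waldhausen
$\infty$-category.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

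\begin{topic}{The input of the $S_\bullet$-construction.}
Waldhausen's $S_\bullet$-construction~\cite{Wald} takes a proto-exact
$\infty$-category to a $2$-Segal space, by a theorem of Dyckerhoff and
Kapranov~\cite{DK}; see also~\cite{GKT1}. Bergner, Osorno, Ozornova, Rovelli,
and Scheimbauer (BOORS) asked whether all $2$-Segal spaces arise from such a
construction, and obtained a positive answer by enlarging the class of
inputs~\cite{BOORS1,BOORS2}. In their theorem a $2$-Segal space $X$ is
recovered from its total decalage $\Tot(X)$, an augmented stable double Segal
space. Kock and Mikhail~\cite{KM} derived this equivalence from a relative one,
concerning Carlier's bicomodule configurations~\cite{Carlier}. Bergner, Shapiro,
and Zakharevich~\cite{BSZ} recently recognized, among the same double Segal
spaces, the CGW categories of~\cite{CZ}.

In all these results the input has two unrelated kinds of arrows, and its
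squares are given as data. In the classical construction both kinds of arrows
lie in one category, and the squares have a universal property there. So the
question remains for the original input: \emph{which $2$-Segal spaces are
Waldhausen constructions of proto-exact categories?}
\end{topic}

\begin{topic}{Hall algebras and incidence algebras.}
In algebraic terms this asks which incidence algebras are Hall algebras, and in
that form it has been treated one family at a time. Szczesny~\cite{Szcz}
constructed categories whose Hall algebras are the incidence Hopf
algebras~\cite{Schmitt} of lattices of order ideals. Eppolito, Jun, and
Szczesny~\cite{EJS} treated matroids, and Jun, Szczesny, and
Tolliver~\cite{JST} gave proto-exact categories of lattices. Earlier, Grandis
had developed homological algebra in what he calls \emph{homological
categories}, with lattices and Galois connections as the central example;
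see~\cite{Grandis}. In each case the morphisms come from the nature of the
objects. We know of no earlier procedure that starts from an abstract
$2$-Segal space.
\end{topic}

\begin{topic}{The missing composites.}\label{missing}
An edge $B$ of a $2$-Segal space has an interval $I(B)$, whose elements play the
role of admissible subobjects of $B$. Two elements $x,y$ provide formal arrows
\begin{equation}\label{eq:missing}
  x \mono B \epi B/y .
\end{equation}
If $y\leq x$ the composite should be $x\epi x/y\mono B/y$, and if $x\leq y$ it
should be zero. If $x$ and $y$ are incomparable, the simplicial structure
suggests nothing. A category must contain all these composites and all their
products. They satisfy relations that can be arbitrarily complicated, and the
squares of $\Tot(X)$ must be bicartesian when tested against all of them.
\end{topic}

\subsection{Contributions of this paper}

There are two main results.
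\begin{itemize}
\item We answer the question for categories with kernels and cokernels. The
$2$-Segal spaces that occur are exactly the reduced ones whose intervals are
lattices. For these, the BOORS equivalence can be carried out with categories in
place of double categories.
\item We show that for general proto-exact categories, or $\infty$-categories,
the question is algorithmically undecidable, already for finite $2$-Segal sets.
\end{itemize}
Here are the precise statements, with an outline of the methods.

\begin{topic}{The realization theorem (\S\ref{sec:prelim}, \S\ref{sec:free}).}
Call a proto-exact $\infty$-category \emph{homological} if its admissible monos
are monic, its admissible epis are epic, and every morphism has an admissible
kernel and an admissible cokernel. For ordinary categories this is the pointed
case of Grandis's notion. Theorem~\ref{thm:main} gives an adjunction
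\[
\begin{tikzcd}[column sep=large]
\{\text{reduced $2$-Segal spaces with lattice intervals}\}
\ar[r, shift left, "\F"] &
\{\text{homological $\infty$-categories}\}
\ar[l, shift left, "S_\bullet"]
\end{tikzcd}
\]
whose unit $X\to S_\bullet(\F X)$ is an equivalence. Here $\F X$ is the pointed
$\infty$-category generated by $\Tot(X)$, and no finiteness or truncation
condition is imposed on $X_1$. The word problem of $\F X$ can be unsolvable, and
the proof never computes its mapping spaces. We show instead that every
corepresentable functor on $\F X$ is a retract of a functor which visibly has the
required exactness property.
\end{topic}

\begin{topic}{Ordinary categories, and sharpness (\S\ref{sec:ordinary}).}
A second construction realizes a $2$-Segal groupoid as soon as it has an exact
representation, in any pointed category, which detects the order of its
intervals (Theorem~\ref{thm:criterion}). The representation need not
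distinguish objects or automorphisms. In particular, a reduced $2$-Segal groupoid
with finite automorphism groups and finite lattices as intervals is the
Waldhausen construction of a homological category with finite hom-sets.

The lattice hypothesis is optimal for finite intervals. The decomposition space
of finite lattices stops being the Waldhausen construction of a proto-exact
$\infty$-category when any other finite bounded poset is added to it, together
with its intervals (Theorem~\ref{thm:sharp}).
\end{topic}

\begin{topic}{Undecidability (\S\ref{sec:undec}).}
For a finite reduced $2$-Segal set $X$ there are implications
\[
\begin{array}{c}
\text{$X$ has lattice intervals}\iff
X\simeq S_\bullet(\text{homological category})\\
\Downarrow\\
X\simeq S_\bullet(\text{proto-exact category})\\
\Downarrow\\
X\simeq S_\bullet(\text{proto-exact $\infty$-category})\\
\Downarrow\\
X\subset S_\bullet(\text{Waldhausen $\infty$-category}).
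\end{array}
\]
The first line can be checked by inspection. The other three are undecidable
(Theorem~\ref{thm:undec}). From a word $w$ in a finitely presented group we
construct a finite $2$-Segal set $X_w$ that satisfies the second line if
$w\neq1$, and violates the last if $w=1$. The passage to double categories in
the BOORS theorem therefore cannot be avoided, and no algorithm tells when it
can. The use of word problems in embedding questions is classical~\cite{Evans}.
Here a word is encoded in a \emph{ladder} $[n]\times[1]$. In the language
of~\cite[\S4.3]{KM}, this is the total space of the abacus bicomodule
configuration of the identity map of $\Delta^n$.
\end{topic}

The standard facts we rely on are stated in an appendix.

\section{Intervals and representations}\label{sec:prelim}

This section fixes the language, proves that the lattice condition is necessary
(Proposition~\ref{prop:necessary}), and isolates what has to be checked in order
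to recognize a Waldhausen construction (Lemma~\ref{lem:recognition}).

We write $\spaces$ and $\sS$ for the $\infty$-categories of spaces and of
simplicial spaces, and enlarge the universe when necessary. An
$\infty$-category is identified with its complete Segal space, so that a poset is
identified with its nerve. The left adjoint of this inclusion is
$\Lc:\sS\to\mathrm{Cat}_\infty$. For a poset $P$, the poset $\Ar(P)$ consists of
the pairs $(p,q)$ with $p\leq q$, ordered componentwise. A simplicial space $X$
is \emph{reduced} if $X_0$ is contractible. A simplicial map is \emph{culf} if
it is cartesian on the active (endpoint-preserving) maps of $\Delta$.

\subsection{Intervals}

Let $X$ be $2$-Segal and let $B\in X_1$ be an edge. Following~\cite{GKT3}, the
\emph{interval} $I(B)$ is the fibre over $B$ of the long-edge map from
$\decbot\dectop X$ to the constant simplicial space $X_1$. Thus $I(B)_k$ is the
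space of $(k+2)$-simplices with long edge $B$. Deleting the two outer vertices
gives a map $I(B)\to X$, which is culf by Fact~\ref{fact:dec}. By definition, culf
maps induce equivalences on intervals.

\begin{definition}
A $2$-Segal space is \emph{posetal} if each $I(B)$ is a poset. It has
\emph{lattice intervals} if each $I(B)$ is a lattice.
\end{definition}

In the posetal case $I(B)$ has least element $0=s_0B$ and greatest element
$1=s_1B$. For $a\leq b$ in $I(B)$, we write $B[a,b]$ for the image in $X$ of the
edge from $a$ to $b$.

\begin{lemma}\label{lem:posetal}
Let $X$ be posetal.
\begin{enumerate}
\item We have $I(B[a,b])=[a,b]$, and $B[a,b]$ is degenerate if and only if $a=b$.
\item For $n\geq0$, the space $X_n$ is the space of pairs $(B,p)$, where $B$ is
an edge and $p$ is a chain $0=p_0\leq\dots\leq p_n=1$ in $I(B)$.
\item The Segal spaces $\decbot X$ and $\dectop X$ are complete.
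\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (1) holds because $I(B)\to X$ is culf. If $B$ is degenerate
then $0=1$, by the identity $s_0s_0=s_1s_0$. Conversely, if $0=1$ then
$B=d_2s_1B\simeq d_2s_0B=s_0d_1B$. This proves (1).

For $n\geq1$, part (2) is the definition of $I(B)$. For $n=0$ it remains to see
that $s_0:X_0\to X_1$ is a monomorphism. It is a retract of $s_0:X_1\to X_2$,
which is a monomorphism since it is a section of the map $d_1$ with discrete
fibres.

An arrow of $\decbot X$ has the form $B[0,a]\to B$. A right inverse gives an
element $c\leq a$ with $c=1$. So the invertible arrows are those with $a=1$, and
by (2) they form a copy of $X_1$. The case of $\dectop X$ is dual.
\end{proof}

A simplex $\sigma=(B,p)$ factors as
$\Delta^n\xrightarrow{p}P_\sigma\to X$, where $P_\sigma:=I(B)$. We need this
factorization to be coherently functorial. That is a special case of results
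in~\cite{GKT3,HK}, and has a short proof.

\begin{lemma}\label{lem:functorial}
If $X$ is posetal, the factorization $\Delta^n\to P_\sigma\to X$ is functorial in
$\sigma\in\Delta_{/X}$. For $\alpha:[m]\to[n]$, the map
$P_{\sigma\alpha}\to P_\sigma$ is an isomorphism onto
$[p_{\alpha(0)},p_{\alpha(m)}]$.
\end{lemma}

\begin{proof}
The active maps between simplices generate a factorization system on $\sS$ whose
right class consists of the culf maps~\cite[5.5.5.7]{HTT}. For functoriality it
suffices to show that $p$ lies in the left class. By cancellation we may assume
that $p$ is the edge $\Delta^1\to P$ from $0$ to $1$ in a bounded poset.

Let $\mathcal J$ be the category of bound-preserving maps $[m]\to P$ with
$m\geq1$, and active maps over $P$. The functor $\mathcal J\to\Delta_{/P}$ has a
left adjoint, which adds a new bottom and a new top. Hence it is cofinal, and
$P\simeq\colim_{\mathcal J}\Delta^m$. As $p$ is initial in $\mathcal J$, it is the
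colimit of the active maps $\Delta^1\to\Delta^m$, and so lies in the left class.

The map $P_{\sigma\alpha}\to P_\sigma$ is culf by cancellation, which gives the
second statement.
\end{proof}

\begin{remark}\label{rem:reduction}
If $X$ is posetal but not reduced, let $X/X_0$ be obtained by collapsing the
constant simplices to a point. By Lemma~\ref{lem:posetal}, the map $X\to X/X_0$
is an equivalence on the fibres of the long-edge maps, so it is culf. By
Fact~\ref{fact:surj}, $X/X_0$ is a reduced $2$-Segal space, with the same
nontrivial intervals as $X$. Our results apply to $X$ through this quotient.
\end{remark}

\subsection{Proto-exact and homological \texorpdfstring{$\infty$}{infinity}-categories}

\begin{definition}[cf.~\cite{DK,BOORS3}]
A \emph{proto-exact $\infty$-category} is a pointed $\infty$-category $\EE$ with
two subcategories containing all equivalences, of \emph{admissible monos}
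($\mono$) and \emph{admissible epis} ($\epi$), such that the following holds. All
maps $0\to A$ are admissible monos, all maps $A\to0$ are admissible epis, and
every span $A'\twoheadleftarrow A\mono B$ and every cospan
$A'\mono B'\twoheadleftarrow B$ extends to a bicartesian square
\[
\begin{tikzcd}
A\ar[r,tail]\ar[d,two heads]&B\ar[d,two heads]\\
A'\ar[r,tail]&B'.
\end{tikzcd}
\]
An \emph{exact functor} preserves zero objects, both subcategories, and these
squares.
\end{definition}

For a pointed $\infty$-category $\CC$, let $\Tri(\CC)$ be the simplicial space
whose $n$-simplices are the functors $\Ar[n]\to\CC$ taking each $(i,i)$ to a zero
object. The arrows $(i,j)\to(i,j')$ are called \emph{horizontal}, and the arrows
$(i,j)\to(i',j)$ \emph{vertical}. The Waldhausen construction
$S_\bullet(\EE)\subset\Tri(\EE)$ consists of the diagrams whose horizontal arrows
are admissible monos, whose vertical arrows are admissible epis, and whose
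rectangles are bicartesian.

A \emph{Waldhausen $\infty$-category}~\cite{Barwick} is a pointed
$\infty$-category $\CC$ with a subcategory of cofibrations, which contains the
equivalences and the maps $0\to A$, and whose members admit and are stable under
pushout along all maps. In this case $S_\bullet(\CC)\subset\Tri(\CC)$ consists of
the diagrams whose horizontal arrows are cofibrations and whose rectangles are
pushouts.

\begin{remark}\label{rem:wald}
For proto-exact $\EE$, the space $S_\bullet(\EE)$ is a subobject of
$S_\bullet(\CC)$ for some Waldhausen $\infty$-category $\CC$. Take for $\CC$ the
opposite of the $\infty$-category of functors $\EE\to\spaces$ that send $0$ to a
point, with all maps as cofibrations. The Yoneda embedding $\EE\to\CC$ is fully
faithful and preserves zero objects and pushouts.
\end{remark}

By kernel and cokernel we mean fibre and cofibre.

\begin{definition}
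A proto-exact $\infty$-category is \emph{homological} if
\begin{enumerate}
\item admissible monos are monomorphisms and admissible epis are epimorphisms;
\item every morphism has a kernel, which is an admissible mono, and a cokernel,
which is an admissible epi.
\end{enumerate}
\end{definition}

In an ordinary category (1) is automatic. Examples are abelian and quasi-abelian
categories, pointed sets, and lattices with Galois connections. For
$\infty$-categories (1) is a real restriction: it excludes nonzero stable
$\infty$-categories, whose intervals are not posets.

\begin{prop}\label{prop:necessary}
If $\EE$ is homological, then $S_\bullet(\EE)$ is a reduced $2$-Segal space with
lattice intervals.
\end{prop}

\begin{proof}
By Fact~\ref{fact:S} it is reduced and $2$-Segal, and $I(B)$ is the slice
$\MM_{/B}$ of the subcategory $\MM$ of admissible monos. This is a poset by (1).
For $x,y\in I(B)$, the kernel of $y\to B\to B/x$ is the pullback $x\times_By$.
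Hence $x\times_By\to y$ is an admissible mono. When $x$ factors through $y$, this
map is $x\to y$. So $I(B)$ is a full subposet of the poset of subobjects of $B$,
and it is closed under intersections. Joins exist by duality.
\end{proof}

\subsection{Representations}

\begin{definition}
A \emph{representation} of a simplicial space $X$ in a pointed $\infty$-category
$\CC$ is a simplicial map $\rho:X\to\Tri(\CC)$. It sends a $2$-simplex $\sigma$
to a sequence $\rho(d_2\sigma)\to\rho(d_1\sigma)\to\rho(d_0\sigma)$ with a
nullhomotopy of the composite. We call $\rho$ \emph{right exact} if all these are
cofibre sequences, and \emph{exact} if they are also fibre sequences.
\end{definition}

Taking top rows and last columns, a representation gives simplicial maps
$\decbot X\to\CC$ and $\dectop X\to\CC$.

\begin{lemma}\label{lem:recognition}
Let $X$ be reduced and $2$-Segal, and let $\eta$ be an exact representation of
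$X$ in $\EE$. Suppose that $\decbot X\to\EE$ and $\dectop X\to\EE$ are
monomorphisms, and that $X_1\to\EE^\simeq$ is an equivalence. Then their images
make $\EE$ proto-exact, and $\eta$ is an equivalence onto $S_\bullet(\EE)$.
\end{lemma}

\begin{proof}
Both decalages are Segal, so their images are subcategories containing all
equivalences. Degenerate $2$-simplices show that $0\to A$ and $A\to0$ are
admissible.

Let $\sigma$ be a simplex, let $i\leq j\leq k\leq l$, and consider in
$\eta(\sigma)$ the diagram
\[
\begin{tikzcd}[row sep=small]
(i,k)\ar[r]\ar[d]&(j,k)\ar[r]\ar[d]&(k,k)\ar[d]\\
(i,l)\ar[r]&(j,l)\ar[r]&(k,l).
\end{tikzcd}
\]
The right square and the outer rectangle are cartesian by exactness, hence so is
the left square. Dually it is cocartesian.

Since $X_1\simeq\EE^\simeq$, a span $A'\twoheadleftarrow A\mono B$ is a point of
$X_{\{0,1,2\}}\times_{X_{\{0,2\}}}X_{\{0,2,3\}}\simeq X_3$. The corresponding
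$3$-simplex supplies the required square. For cospans, use the other
triangulation. So $\EE$ is proto-exact and $\eta$ lands in $S_\bullet(\EE)$. For
$n\geq1$, the top row identifies both $X_n$ and $S_n(\EE)$ with the space of
chains of $n-1$ admissible monos, by hypothesis and by Fact~\ref{fact:S}
respectively. For $n=0$ both spaces are contractible.
\end{proof}

\section{The category generated by the total decalage}\label{sec:free}

We now construct the universal representation of $X$ and verify the hypotheses of
Lemma~\ref{lem:recognition}. The decalages embed whenever $X$ is reduced and
posetal (Proposition~\ref{prop:faithful}). The lattice operations are needed only
for exactness (Proposition~\ref{prop:image}).

\subsection{The pointed \texorpdfstring{$\infty$}{infinity}-category \texorpdfstring{$\F X$}{FX}}

Let $\dd X$ be the diagonal of $\Tot(X)$. It is the restriction of $X$ along
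$[n]\mapsto[n]\star[n]$, so that $(\dd X)_n=X_{2n+1}$. Put $\A X:=\Lc(\dd X)$. The
functor $\A$ preserves colimits.

For a poset $P$, an $n$-simplex of $\dd P$ is a chain
$u_0\leq\dots\leq u_n\leq v_0\leq\dots\leq v_n$. Reading it as the chain of pairs
$(u_i,v_i)$ embeds $\dd P$ into $\Ar(P)$. Statements close to the next one underlie
the comparison results of~\cite{BOORS3}; see also~\cite{Juran}.

\begin{lemma}\label{lem:Ar}
For every poset $P$, the functor $\A P\to\Ar(P)$ is an equivalence.
\end{lemma}

\begin{proof}
The map $\dd P\to\Ar(P)$ is bijective on vertices. Fix a vertex $x=(a,b)$, and
let $K\subset\dd P$ be spanned by the vertices $\geq x$. By
Fact~\ref{fact:exp}, $\Lc K$ is the full subcategory of $\A P$ on these vertices.
There are no maps from $x$ to other vertices, so it suffices to show that $x$ is
initial in $\Lc K$. The inequalities
\[
(a,b)\leq(a,v)\leq(u,v)
\]
define two simplicial homotopies $K\times\Delta^1\to K$: in each chain they
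produce, all first coordinates are below all second coordinates. They lead from
the constant map at $x$ to the identity, and they are constant on $x$. Now apply
Fact~\ref{fact:initial}.
\end{proof}

It follows that $\A X\simeq\colim_{\Delta^n\to X}\Ar[n]$. The diagonals
$[n]\to\Ar[n]$ give a functor $\Lc X\to\A X$, which takes a vertex to its
degenerate edge.

\begin{definition}
We define $\F X$ as the pushout $\A X\sqcup_{\Lc X}\ast$ in $\mathrm{Cat}_\infty$.
\end{definition}

\begin{lemma}\label{lem:universal}
The base point of $\F X$ is a zero object. If $\CC$ has a terminal object, then
the functors $\F X\to\CC$ that preserve it form the full subcategory of
$\Fun(\A X,\CC)$ of functors taking degenerate edges to terminal objects. In
particular, if $\CC$ is pointed, then pointed functors $\F X\to\CC$ are the same
as representations of $X$ in $\CC$.
\end{lemma}

\begin{proof}
The inequalities $(i,i)\leq(i,j)\leq(j,j)$ give functors
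$\Ar[n]\times[2]\to\Ar[n]$, natural in $[n]$ and equal to the projection on the
diagonal. Since $-\times[2]$ preserves colimits, they induce natural
transformations $\mathrm{const}_\ast\to\id\to\mathrm{const}_\ast$ on $\F X$ which
are identities at $\ast$. So $\ast$ is initial and terminal, by
Fact~\ref{fact:initial} and its dual. The second statement follows from
\[
\Fun(\F X,\CC)\simeq\Fun(\A X,\CC)\times_{\Fun(\Lc X,\CC)}\CC ,
\]
and the third from the colimit formula for $\A X$.
\end{proof}

We write $\eta:X\to\Tri(\F X)$ for the universal representation. Reversing the
order of the vertices of $X$ replaces $\F X$ by its opposite, so all statements
below have duals. Note also that a representation of a poset $P$ is a functor on
$\Ar(P)$ which vanishes on the diagonal.

\subsection{The decalages as subcategories}

\begin{prop}\label{prop:faithful}
Let $X$ be reduced and posetal. Then $X_1\to(\F X)^\simeq$ is an equivalence, and
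the maps $\decbot X\to\F X$ and $\dectop X\to\F X$ are monomorphisms.
\end{prop}

\begin{proof}
Let $\BB$ be the full subcategory of pointed sets on $\ast$ and $S^0$. We define
a representation $\chi$ of $X$ in $\BB$. For a simplex $(B,p)$, send $(i,j)$ to
$S^0$ if $p_i<p_j$, and to $\ast$ otherwise. Send an arrow $(i,j)\to(i',j')$ to
$\id_{S^0}$ if $p_i=p_{i'}<p_j$, and to zero otherwise. This is a functor on
$\Ar[n]$. It depends only on which edges of the simplex are degenerate, so it is
compatible with the simplicial operators. We obtain $\chi:\F X\to\BB$.

The identity of $S^0$ has no nontrivial factorization in $\BB$. By
Fact~\ref{fact:exp}, pullback along the subcategory $\{\id_{S^0}\}\to\BB$
preserves colimits. The pullbacks of $\Lc X$ and of $\ast$ are empty. Hence
\[
\F X\times_\BB\{\id_{S^0}\}\ \simeq\ \Lc\bigl(\dd X\times_\BB\{\id_{S^0}\}\bigr).
\]
An $n$-simplex of $\dd X\times_\BB\{\id_{S^0}\}$ is a pair $(B,p)$ with
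\[
p_0=\dots=p_n<p_{n+1}\leq\dots\leq p_{2n+1}.
\]
So this simplicial space is the full subcategory $M^\circ\subset\decbot X$ on the
nondegenerate edges. It is already a complete Segal space, by
Lemma~\ref{lem:posetal}. Thus $M^\circ\to\F X$ is a monomorphism, and its space
of objects is the part of $(\F X)^\simeq$ lying over $S^0$.

Every object of $\F X$ is equivalent to an edge, and the degenerate edges are zero
objects. They form a contractible component of $X_1$, because $X$ is reduced. So
$X_1\simeq(\F X)^\simeq$. The arrows of $\decbot X$ outside $M^\circ$ form the
subspace $s_0X_1\subset X_2$, which maps by an equivalence to the arrows of
$\F X$ with source zero. Hence $\decbot X\to\F X$ is a monomorphism in degree
$1$, and by the Segal condition in all degrees. The other case is dual.
\end{proof}

We call the arrows in the two images \emph{admissible monos} and \emph{admissible
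epis}. They have the form $m_a:B[0,a]\mono B$ and $e_a:B\epi B[a,1]$. They generate
$\F X$ under composition. Indeed, $\F X$ is generated by equivalences and edges
of $\dd X$, and such an edge is the image of $(0,2)\to(1,2)\to(1,3)$ in $\Ar[3]$.

\subsection{Images and kernels}

In this subsection $X$ is reduced and has lattice intervals. We first make
$B\mapsto I(B)$ into a functor on $\F X$. It imitates the transfer of normal
subobjects in a homological category~\cite{Grandis}.

For a simplex $\sigma$ with chain $p:[n]\to P_\sigma$, let $\DD_\sigma$ be the
poset of triples $(i,j,a)$ with $i\leq j$ and $a\in[p_i,p_j]$, where
\[
(i,j,a)\leq(i',j',a')\quad\text{if}\quad i\leq i',\quad j\leq j',\quad a'=a\vee p_{i'}.
\]
The projection $\DD_\sigma\to\Ar[n]$ is a left fibration. Inclusions of intervals
preserve binary joins. So by Lemma~\ref{lem:functorial} these left fibrations are
functorial in $\sigma$, and $\DD_{\sigma\alpha}$ is the pullback of $\DD_\sigma$
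along $\Ar(\alpha)$. By Fact~\ref{fact:descent}, their colimit is a left fibration
\[
\pi:\DD\to\A X
\]
with fibre $I(B)$ over $B$. Degenerate edges have one-point fibres. So by
Lemma~\ref{lem:universal}, $\pi$ is classified by a set-valued functor $\Sub$ on
$\F X$. We write $f_*$ for $\Sub(f)$.

By construction $(m_a)_*$ is the inclusion $[0,a]\to I(B)$, and $(e_a)_*$ is
$-\vee a:I(B)\to[a,1]$. Their right adjoints are $-\wedge a$ and the inclusion.
Since admissible maps generate, every $f_*$ is monotone and has a right adjoint
$f^*$.

Next we turn elements of intervals into objects. The inequality
$(p_i,a)\leq(p_i,p_j)$ defines a monotone map
$\DD_\sigma\times[1]\to\Ar(P_\sigma)$, natural in $\sigma$. Compose it with
\[
\Ar(P_\sigma)\simeq\A P_\sigma\to\A X\to\F X
\]
and pass to the colimit over $\sigma$. The result is a functor $\im:\DD\to\F X$,
together with a natural transformation $\mu$ from $\im$ to the composite of $\pi$
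with $\A X\to\F X$. At the object $(B,a)$, its component is $m_a:B[0,a]\to B$.

\begin{prop}\label{prop:image}
For all objects $A,B$ of $\F X$ and all $a\in I(B)$, composition with $m_a$ is a
monomorphism
\[
\Map(A,B[0,a])\to\Map(A,B),
\]
whose image consists of the maps $f$ with $f_*(1)\leq a$.
\end{prop}

\begin{proof}
Put $H=\Map(A,-)$, and let $G$ be the left Kan extension of $H\circ\im$ along
$\pi$. Since $\pi$ is a left fibration, $G$ is computed fibrewise:
\[
G(B)=\coprod_{c\in I(B)}H(B[0,c]).
\]
This is a point when $B$ is degenerate, so $G$ is a functor on $\F X$ by
Lemma~\ref{lem:universal}. It comes with natural transformations
\[
\Sub\xleftarrow{\ \tau\ }G\xrightarrow{\ \varepsilon\ }H ,
\]
where $\tau$ records the index $c$ and $\varepsilon$ is induced by $\mu$. The
element $\id_A$ in the summand $c=1$ of $G(A)$ gives, by the Yoneda lemma, a
natural transformation $s:H\to G$. Again by Yoneda, $\varepsilon s\simeq\id_H$ and
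$\tau s(f)=f_*(1)$.

Let $\sigma$ be the $2$-simplex defining $m_a$. The lifts of $m_a$ to $\DD$ are the
arrows $(0,1,c)\to(0,2,c)$ of $\DD_\sigma$, and $\im$ takes these to identities.
So $G(m_a)$ is the inclusion of the summands with $c\leq a$. Its retract $H(m_a)$
is therefore a monomorphism. If $f_*(1)\leq a$, then $s(f)$ is in the image of
$G(m_a)$, so $f\simeq\varepsilon s(f)$ is in the image of $H(m_a)$. The converse
holds because $(m_a)_*$ has image $[0,a]$.
\end{proof}

\begin{cor}\label{cor:kernel}
In each mapping space of $\F X$, the component of the zero map is contractible.
Every morphism $g:B\to C$ has kernel $m_k$, where $k=g^*(0)$. In particular, $m_a$
is the kernel of $e_a$.
\end{cor}

\begin{proof}
Taking $a=0$ in the proposition, we see that the zero component is contractible,
and that $f$ is zero if and only if $f_*(1)=0$. The fibre of
$\Map(A,B)\to\Map(A,C)$ over zero is therefore the union of the components of
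those $f$ with $g_*f_*(1)=0$. This condition says $f_*(1)\leq k$, so the fibre is
$\Map(A,B[0,k])$.
\end{proof}

\subsection{The realization theorem}

\begin{theorem}\label{thm:main}
A simplicial space $X$ is the Waldhausen construction of a homological
$\infty$-category if and only if it is a reduced $2$-Segal space with lattice
intervals. In that case:
\begin{enumerate}
\item $\F X$ is homological, and $\eta:X\to S_\bullet(\F X)$ is an equivalence;
\item for every proto-exact $\infty$-category $\EE$, the space of exact functors
$\F X\to\EE$ is equivalent, via $\eta$, to $\Map(X,S_\bullet(\EE))$.
\end{enumerate}
Thus $\F$ is a fully faithful left adjoint of $S_\bullet$. It identifies reduced
$2$-Segal spaces with lattice intervals with a coreflective subcategory of
homological $\infty$-categories and exact functors.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. Let $X$ be as stated. By
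Corollary~\ref{cor:kernel} and its dual, $m_a$ and $e_a$ are kernel and cokernel
of each other. The nullhomotopy of $e_am_a$ is unique, so $\eta$ is exact. By
Proposition~\ref{prop:faithful} and Lemma~\ref{lem:recognition}, $\F X$ is
proto-exact and $X\simeq S_\bullet(\F X)$. It is homological by
Proposition~\ref{prop:image}, Corollary~\ref{cor:kernel}, and their duals.

For (2), pointed functors $\F X\to\EE$ correspond to maps $X\to\Tri(\EE)$. All
admissible maps and admissible bicartesian squares of $\F X$ come from simplices of
$X$. So the functor is exact precisely when the map lands in $S_\bullet(\EE)$.
\end{proof}

\section{Ordinary categories vs.\ separating representations}\label{sec:ordinary}

The $\infty$-category $\F X$ is universal, but usually very large. Here we give an
economical construction of ordinary categories. It also applies beyond the lattice
case, which Section~\ref{sec:undec} will require. We then show that lattices
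cannot be replaced by any larger class of finite posets.

\subsection{A criterion for realizability}

Throughout this subsection, $X$ is a reduced posetal $2$-Segal space such that
$X_1$ is a groupoid (a $1$-type).

\begin{definition}
A representation $\rho$ of $X$ is \emph{separating} if, for every edge $B$ and
all $x\nleq y$ in $I(B)$, the composite $\rho B[0,x]\to\rho B\to\rho B[y,1]$ is
nonzero. A proto-exact category is \emph{cancellative} if $f$ is an admissible
mono whenever $g$ and $gf$ are.
\end{definition}

We begin with a category in which all the missing composites
of~\ref{missing} are declared to be zero. Let $Q$ be the category defined by the
Segal space $\sd X$. A morphism $A\to B$ in $Q$ consists of elements $a\leq b$ of
$I(B)$ and an isomorphism $A\cong B[a,b]$. Call it \emph{lower} if $a=0$, and
\emph{upper} if $b=1$. Both classes are closed under composition. By
Fact~\ref{fact:dec} applied to $I(B)\to X$, the slice $Q_{/B}$ is equivalent to
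the poset of subintervals of $I(B)$.

A \emph{proper span} from $A$ to $B$ is an isomorphism class of diagrams
$A\leftarrow J\to B$ in $Q$, with upper left leg, lower right leg, and
nondegenerate apex $J$. It stands for $A\epi J\mono B$, as do the morphisms
of~\cite{Szcz}. Consider two proper spans
\[
A\leftarrow B[0,i]\to B,\qquad B\leftarrow B[k,1]\to C .
\]
If $k<i$, their composite is the proper span with apex the pullback $B[k,i]$.
Otherwise their composite is a formal zero morphism.

\begin{lemma}
Edges, proper spans, and formal zero morphisms form a pointed category $X_\flat$,
whose groupoid of isomorphisms is $X_1$.
\end{lemma}

\begin{proof}
Take three consecutive proper spans with apexes $J_1,J_2,J_3$. Where they exist,
let $J_{12}$ be the lower interval of $J_2$ in which it meets $J_1$, and $J_{23}$
the upper interval in which it meets $J_3$. For either bracketing, the triple
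composite is nonzero exactly when both exist and $J_{12}\cap J_{23}$ has more than
one element. This intersection is then the apex, so composition is associative.

The degenerate edge admits no proper spans and is a zero object. The identity of
any other edge is the identity span. If $gf$ is an identity span then the left leg
of $f$ is invertible, and if $fg$ is an identity span then so is the right leg.
This identifies the isomorphisms.
\end{proof}

The category $X_\flat$ has too many zero composites for $m_a$ to be the kernel of
$e_a$. We repair this by replacing its zero morphisms with the morphisms of a
representation, in the manner of an ideal extension of semigroups.

\begin{theorem}\label{thm:criterion}
The space $X$ is the Waldhausen construction of a cancellative ordinary
proto-exact category if and only if it has a separating exact representation in
some ordinary pointed category.
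\end{theorem}

\begin{proof}
If $X=S_\bullet(\EE)$, the inclusion into $\Tri(\EE)$ is exact. If the
composite~\eqref{eq:missing} vanishes then $x$ factors through $y$, and
cancellation gives $x\leq y$. So this representation is separating.

Conversely, let $\rho$ be a separating exact representation in $\CC$. The maps
$\rho(m_a)$ are monic and the maps $\rho(e_a)$ are epic, being kernels and
cokernels in an ordinary category. A proper span $f=(A\leftarrow J\to B)$ gives a
map $\rho(f):\rho A\to\rho J\to\rho B$. Separation, for $x=1$ and $y=0$ in $I(J)$,
shows that $\rho J\neq0$, hence that $\rho(f)\neq0$. If $gf\neq0$ in $X_\flat$,
then $\rho(gf)=\rho(g)\rho(f)$, by the commutative square attached to the
$3$-simplex $0\leq k\leq i\leq1$.

Define a category $\EE$ with the same objects as $X_\flat$ and with
\[
\EE(A,B)=\{(f,\rho(f)): f\text{ a proper span}\}\ \sqcup\
\{(0,u):u\in\CC(\rho A,\rho B)\}.
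\]
These subsets of $X_\flat(A,B)\times\CC(\rho A,\rho B)$ contain the identities and
are closed under componentwise composition. The category $\EE$ is pointed, its
groupoid of isomorphisms is $X_1$, and
\begin{equation}\label{eq:zero}
\text{a morphism $(f,u)$ of $\EE$ is zero if and only if $u=0$.}
\end{equation}

For a simplex $(B,p)$, send $(i,j)$ to $B[p_i,p_j]$. Send $(i,j)\to(i',j')$ to the
morphism whose second component is given by $\rho$, and whose first component is
the span with apex $B[p_{i'},p_j]$ if $p_{i'}<p_j$, and zero otherwise. This is a
functor $\Ar[n]\to\EE$, natural in the simplex, so it defines a representation
$\eta$. It embeds $\decbot X$ as the maps out of zero together with the spans with
invertible left leg, and dually for $\dectop X$.

We check that $m_a$ is the kernel of $e_a$ in $\EE$, treating the two kinds of
morphisms $A\to B$ in turn. By~\eqref{eq:zero}, a morphism $(0,u)$ is killed by
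$e_a$ exactly when $u=\rho(m_a)u'$, for a unique $u'$. Now let $f$ be a proper
span with apex $B[0,i]$. Since $\rho A\to\rho B[0,i]$ is epic, $(f,\rho(f))$ is
killed by $e_a$ exactly when $\rho(e_a)\rho(m_i)=0$. By separation this means
$i\leq a$, that is, $f$ comes from a unique proper span into $B[0,a]$. Composition
with $m_a$ preserves the two kinds of morphisms. So it is a bijection onto the
morphisms killed by $e_a$.

Dually, $e_a$ is the cokernel of $m_a$. Lemma~\ref{lem:recognition} gives
$X\simeq S_\bullet(\EE)$. We have also seen that $m_i$ factors through $m_a$ only
if $i\leq a$, so $\EE$ is cancellative.
\end{proof}

\begin{cor}\label{cor:ordinary}
The Waldhausen constructions of ordinary homological categories are exactly the
reduced $2$-Segal groupoids with lattice intervals. If all intervals and all
automorphism groups of edges are finite, the category can be chosen with finite
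hom-sets.
\end{cor}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. For the converse, let $\CC$ be the
category of bounded lattices and monotone maps that have a right adjoint. Represent
$X$ in $\CC$ by sending $(i,j)$ to $[p_i,p_j]$, and $(i,j)\to(i',j')$ to
$-\vee p_{i'}$.

A map into $I(B)$ is killed by $-\vee a$ exactly when it lands in $[0,a]$. A map
$u$ out of $I(B)$ with $u(a)=0$ satisfies $u(x)=u(x\vee a)$, and its right adjoint
lands in $[a,1]$. So this representation is exact. It is separating, as
$x\vee y=y$ only if $x\leq y$.

Let $\EE$ be the category just constructed. By~\eqref{eq:zero}, a morphism $(f,u)$
kills the same maps as $e_k$, where $k=u^*(0)$ and $u^*$ is the right adjoint. It
is killed by the same maps as $m_i$, where $i=u(1)$. So it has kernel $m_k$ and
cokernel $e_i$. The finiteness claim is clear from the formula for $\EE(A,B)$.
\end{proof}

\begin{example}
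The corollary covers every groupoid-valued directed restriction
species~\cite{GKTrs} with a contractible groupoid of structures on the empty poset,
since its intervals are lattices of order ideals. But neither distributivity nor a
monoidal structure is needed. For instance, it applies through
Remark~\ref{rem:reduction} to the nerve of any category in which the
factorizations of each arrow form a lattice. Under the usual finiteness
conditions, the incidence algebra of each of these reduced decomposition spaces is
therefore the Hall algebra of a homological category.
\end{example}

\subsection{The lattice condition is sharp}

Let $\mathcal K$ be a nonempty class of finite bounded posets, closed under
isomorphisms and under taking intervals. Let $U_{\mathcal K}$ be the simplicial
groupoid whose $n$-simplices are the posets $P\in\mathcal K$ with a chain
$0=p_0\leq\dots\leq p_n=1$ (cf.~\cite{GKT3}). The maps $P\to U_{\mathcal K}$ are
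culf and jointly surjective. So $U_{\mathcal K}$ is a reduced $2$-Segal groupoid
with $I(P)=P$.

\begin{theorem}\label{thm:sharp}
Suppose $\mathcal K$ contains all finite lattices. Then $U_{\mathcal K}$ is the
Waldhausen construction of a proto-exact $\infty$-category if and only if
$\mathcal K$ contains nothing else.
\end{theorem}

\begin{proof}
One direction is Corollary~\ref{cor:ordinary}. For the other, suppose that
$U_{\mathcal K}\simeq S_\bullet(\EE)$, and that $P\in\mathcal K$ is a non-lattice
of least cardinality. Some pair $x,a\in P$ has two distinct minimal upper bounds
$b,y$. Then $a\neq0$ and $b\neq1$, so $[0,b]$ and $[a,1]$ are lattices.

Let $P'$ be their Hall--Dilworth gluing along $[a,b]$, which is a
lattice~\cite{HD}. It is the union of the intervals $[0,b]$ and $[a,1]$, where
$p\in[0,b]$ is below $q\in[a,1]$ if and only if $p\leq z\leq q$ for some
$z\in[a,b]$. By minimality of $b$ and $y$, we have $x\nleq y$ in $P'$.

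Both posets give functors from their arrow posets to $\EE$. In both, the arrow
$(0,x)\to(y,1)$ factors as
\[
(0,x)\to(a,b)\to(y,1).
\]
The first factor lies in $\Ar[0,b]$ and the second in $\Ar[a,1]$, so the two
resulting morphisms of $\EE$ are homotopic. The one coming from $P$ is zero, since
$x\leq y$ there. Hence $e_ym_x\simeq0$ for $P'$, and $m_x$ factors through the
kernel $m_y$ of $e_y$.

Now glue two copies of $P'$ along $[0,y]$ and add a new top element. The result
$P''$ is a finite lattice: the meet of elements $p,q$ from different copies is
$(p\wedge y)\wedge(q\wedge y)$. The two copies give admissible monos
$j_1,j_2:P'\mono P''$ with $j_1m_y\simeq j_2m_y$. It follows that
$j_1m_x\simeq j_2m_x$. So the two copies of $x$ are the same element of
$I(P'')=P''$, contradicting $x\notin[0,y]$.
\end{proof}

In particular, the decomposition space of all finite bounded posets is not the
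Waldhausen construction of any proto-exact $\infty$-category.

\section{Ladders and undecidability}\label{sec:undec}

The last proof transported the vanishing of a composite~\eqref{eq:missing} from
one poset to another. We now make this transport depend on an equation in a group.
We also strengthen the obstruction so that it uses only cokernels, and therefore
applies to Waldhausen $\infty$-categories.

\subsection{The \texorpdfstring{$2$}{2}-Segal sets \texorpdfstring{$X_w$}{Xw}}

Fix a finitely presented group $\Gamma$ with unsolvable word problem
(Novikov--Boone; see~\cite[Ch.~12]{Rotman}). Present it as a monoid, with a finite
set of letters closed under inverses and finitely many relations $r=r'$. The
\emph{padded relations} are the equations $ghr=ghr'$, for all letters $g,h$. Fix a
two-letter word $z=g_0g_0^{-1}$. Given a word $w$, put $v=zw$. If $w=1$ in
$\Gamma$, then $v$ can be rewritten to $z$ using only padded relations, since every
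subword of $w$ has two letters to its left in $v$.

The \emph{ladder} of a word $g_1\cdots g_n$ is the poset $[n]\times[1]$, with
elements $a_i=(i,0)$ and $b_i=(i,1)$. Its \emph{rungs} are the intervals
$[a_i,b_i]$. Its $i$th \emph{square} is the interval $[a_{i-1},b_i]$, which
carries the letter $g_i$ and has \emph{rails} $[a_{i-1},a_i]$ and
$[b_{i-1},b_i]$.

\begin{topic}{The posets.}
For a padded relation $u=u'$, let $\Pi$ consist of two chains, of the lengths of
$u$ and $u'$, glued at their endpoints. The \emph{relation poset} $\Pi\times[1]$
consists of the ladders of $u$ and $u'$, glued along their first and last rungs.

For words $u,u'$ of lengths $n,n'$, let $T(u,u')$ consist of the ladder
$\{a_i,b_i\}$ of $u$, the ladder $\{a'_i,b'_i\}$ of $u'$, two sets
$V=\{y,t_1,t_2\}$ and $V'=\{y',t'_1,t'_2\}$, and elements $0,1$. Its order is
generated by the ladders and, for $\ell=1,2$, by
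\begin{gather*}
0<a'_0<\dots<a'_{n'}<y<t_\ell<b_0<\dots<b_n<1,\\
0<a_0<\dots<a_n<y'<t'_\ell<b'_0<\dots<b'_{n'}<1.
\end{gather*}
The \emph{lower end} and \emph{upper end} are the intervals
\[
[0,b_0]=\{0,a_0,b_0\}\cup\{a'_i\}\cup V,\qquad
[a_n,1]=\{a_n,b_n,1\}\cup V'\cup\{b'_i\}.
\]
They do not depend on $u$. The \emph{primed ends} $[0,b'_0]$ and $[a'_{n'},1]$
likewise do not depend on $u'$. We use three posets:
\begin{itemize}
\item $T=T(v,v)$;
\item $Z$, obtained from $T(z,v)$ by imposing $t_1,t_2<y'$;
\item $Z'$, obtained from $T(v,z)$ by imposing $t'_1,t'_2<y$.
\end{itemize}
The ends of $Z$ are still copies of the ends of $T$, and the primed ends of $Z'$
are copies of the primed ends of $T$. The \emph{marked} ladders are both ladders in
$T$ and in each relation poset, the unprimed ladder in $Z$, and the primed ladder
in $Z'$. The rungs and squares of marked ladders are intervals of the ambient
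posets.
\end{topic}

\begin{topic}{The identifications.}\label{ident}
Consider the following isomorphisms between intervals:
\begin{enumerate}
\item[(i)] between any two rungs of marked ladders;
\item[(ii)] between any two squares of marked ladders with the same letter, taking
the lower rail to the lower rail;
\item[(iii)] between the ends of $T$ and of $Z$, and between the primed ends of
$T$ and of $Z'$;
\item[(iv)] between the chains $[0,t_1]$ and $[0,t_2]$ in $T$.
\end{enumerate}
Let $\GG$ be the groupoid of order isomorphisms generated by these, their
restrictions to subintervals, and all maps between one-point intervals. We define
$X_w$ to be the simplicial set whose $n$-simplices are the chains
$p_0\leq\dots\leq p_n$ in $T$, $Z$, $Z'$ or a relation poset, modulo the
isomorphisms of $\GG$ with source $[p_0,p_n]$.
\end{topic}

\begin{lemma}\label{lem:Xw}
The simplicial set $X_w$ is finite, reduced, $2$-Segal, and posetal, and it can be
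computed from $w$. The interval of the edge $(p,q)$ is $[p,q]$. The edges
$(t_1,1)$ and $(t_2,1)$ of $T$ are distinct in $X_w$.
\end{lemma}

\begin{proof}
List the elements of $T$, $Z$, and $Z'$ in the order
\[
0,\ (a_i),\ (a'_i),\ y,\ t_1,\ t_2,\ y',\ t'_1,\ t'_2,\ (b_i),\ (b'_i),\ 1 .
\]
In a relation poset, list $\Pi\times\{0\}$ before $\Pi\times\{1\}$, each in an
order extending that of $\Pi$. The isomorphisms (i)--(iv) preserve these listings.
So $\GG$ has at most one isomorphism between any two intervals.

It follows that the $n$-simplices of $X_w$ with long edge $(p,q)$ correspond
bijectively to the chains of length $n$ from $p$ to $q$. In other words, the
quotient map from the disjoint union of the posets is culf. By
Fact~\ref{fact:surj}, $X_w$ is $2$-Segal with the stated intervals. It is visibly
finite, reduced, and computable.

Among the intervals in (i)--(iv), the only one containing $[t_\ell,1]\subset T$ is
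the primed upper end. The same holds for its copy in $Z'$. So $[t_\ell,1]$ is
identified with that copy and with nothing else.
\end{proof}

\subsection{Trivial words}

\begin{prop}\label{prop:trivial}
Suppose $w=1$ in $\Gamma$. Then every right exact representation $\rho$ of $X_w$
in a pointed $\infty$-category $\CC$ takes the edges $(t_1,1)$ and $(t_2,1)$ of $T$
to equivalent objects.
\end{prop}

\begin{proof}
Each of our posets $P$ gives a functor $\rho_P:\Ar(P)\to\CC$, and these functors
agree on identified intervals. Unless another poset is named, $\rho$ means
$\rho_T$.

\emph{The ladders of $v$ and $z$ give the same map.} By (i), all rungs go to one
object $S$. By (ii), the arrow $(a_{i-1},b_{i-1})\to(a_i,b_i)$ of a marked ladder
goes to an endomorphism of $S$ that depends only on the letter of the square. For
a word $u$, let $\gamma_u$ be the homotopy class of the corresponding composite.
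The relation posets show that $\gamma_u=\gamma_{u'}$ for each padded relation.
Hence $\gamma_v=\gamma_z$.

\emph{A null cocone.} In both $T$ and $Z$, with $n$ the length of the unprimed
ladder, consider
\[
(0,b_0)\to(a_0,b_0)\to(a_n,b_n)\to(y',1).
\]
The first arrow lies in the lower end and the last in the upper end. The middle
arrow gives $\gamma_v$ or $\gamma_z$. So $\rho_T$ and $\rho_Z$ give homotopic maps
$\varphi:\rho(0,b_0)\to\rho(y',1)$.

Let $Y:V\to\CC$ be the diagram $c\mapsto\rho(0,c)$, and let $\kappa$ be its cocone
with vertex $\rho(0,b_0)$. These data lie in the lower end, so they are the same
for $T$ and $Z$. In $Z$ we have $(0,c)\leq(y',y')\leq(y',1)$ for all $c\in V$. So
the cocone $\varphi\kappa$ factors through a zero object, and is null. Read in
$T$, this says that the cocone
\begin{equation}\label{eq:cocone}
Y\to\rho(0,1)\to\rho(y',1)
\end{equation}
is null.

\emph{Changing the vertex.} The same argument with $Z'$ shows in particular that
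$\rho(0,y')\to\rho(0,1)\to\rho(y,1)$ is null. Hence $\rho(0,1)\to\rho(y,1)$ factors
through the cofibre $\rho(y',1)$. Together with~\eqref{eq:cocone}, this shows that
the cocone $Y\to\rho(y,1)$ is null.

\emph{Conclusion.} Put $H(p,q)=\Map(\rho(p,q),\rho(y,1))$. Right exactness gives
fibre sequences
\[
H(y,t_\ell)\to H(0,t_\ell)\to H(0,y)\qquad(\ell=1,2),
\]
with connecting maps $\partial_\ell:\pi_1H(0,y)\to\pi_0H(y,t_\ell)$. Their fibre
product is a fibre sequence
\[
H(y,t_1)\times H(y,t_2)\to H(0,t_1)\times_{H(0,y)}H(0,t_2)\to H(0,y),
\]
whose middle term is the space of cocones $Y\to\rho(y,1)$. Let
$f_\ell:\rho(y,t_\ell)\to\rho(y,1)$ be the structure maps. Since
$(0,c)\leq(y,c)\leq(y,1)$ for $c\in V$, our cocone is the image of $(f_1,f_2)$. As
it is null, there is $\theta\in\pi_1H(0,y)$ with $[f_\ell]=\partial_\ell\theta$
for both values of $\ell$.

By (iv), the chains $0<y<t_1$ and $0<y<t_2$ are the same $2$-simplex of $X_w$. So
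the two fibre sequences coincide, and $\partial_1=\partial_2$. Thus
$f_1\simeq f_2$, and their cofibres $\rho(t_1,1)$ and $\rho(t_2,1)$ are
equivalent.
\end{proof}

\subsection{Nontrivial words}

When $w\neq1$ we shall represent $X_w$ in pointed sets. A \emph{cut} of a finite
bounded poset is an up-set $U$ containing $1$ but not $0$. It \emph{crosses}
$[p,q]$ if $p\notin U$ and $q\in U$. We write $\up p$ for the up-set generated by
$p$, and call a two-element interval a \emph{cover}.

A \emph{system of cuts} on the poset is a set of \emph{points}. Each point is given
a cut, and a \emph{name} on every cover crossed by this cut. Distinct points must
have distinct names on any cover that both cross. If a point crosses an interval,
its \emph{record} there consists of the trace of its cut and of its names on the
covers of that interval. The point is determined by this record, because it crosses
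at least one of those covers.

\begin{lemma}\label{lem:cuts}
Suppose $T$, $Z$, $Z'$, and the relation posets carry systems of cuts such that
\begin{enumerate}
\item[(a)] each isomorphism (i)--(iv) maps the set of records on its source onto
the set of records on its target;
\item[(b)] in each poset, every $\up p$ with $p\neq0$ is an intersection of cuts
of points.
\end{enumerate}
Then $X_w$ has a separating exact representation in pointed sets.
\end{lemma}

\begin{proof}
The records on a subinterval are the restrictions of the records that cross it.
So (a) holds for all of $\GG$, and each edge $B$ of $X_w$ has a well-defined set of
records $\Rec(B)$.

For a simplex $(B,p)$, send $(i,j)$ to $\Rec(B[p_i,p_j])_+$. This is a pointed
subset of $\Rec(B)_+$. Send $(i,j)\to(i',j')$ to the map that fixes the records
crossing both intervals and takes the others to the base point. This defines a
representation. It is exact because
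$\Rec(B)=\Rec(B[0,a])\sqcup\Rec(B[a,1])$. If $x\nleq y$ in $I(B)$, then by (b)
some cut contains $x$ but not $y$. It crosses both $[0,x]$ and $[y,1]$, so the
representation is separating.
\end{proof}

\begin{prop}\label{prop:nontrivial}
If $w\neq1$ in $\Gamma$, then $X_w$ is the Waldhausen construction of a
cancellative ordinary proto-exact category.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:criterion}, it suffices to construct systems of cuts as in
Lemma~\ref{lem:cuts}. Let $R=\Gamma\times\N$, with $\Gamma$ acting on the right of
the first factor. Call a cut \emph{horizontal} on a ladder if it contains every
$b_i$ and no $a_i$. We shall arrange that the records on each marked square with
letter $g$ are the following:
\begin{itemize}
\item for each $r\in R$, the horizontal cut, with names $r$ and $rg$ on the first
and second rung;
\item for each $k\in\N$, the cut consisting of the second rung, with name $k$ on
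both rails.
\end{itemize}
This ensures (a) for the isomorphisms (i) and (ii). Where no name is specified
below, a point is named by itself.

\emph{Relation posets.} For each $r\in R$, take a point with cut $\Pi\times\{1\}$.
On the rung reached by a prefix $u_0$ of $u$ or $u'$, name it $ru_0$. This is
consistent on the last rung, as $u=u'$ in $\Gamma$. For each cut $W$ of $\Pi$, take
a countably infinite set of points with cut $W\times[1]$. For each cover of $\Pi$,
enumerate by $\N$ those points for which $W$ crosses it, and use this number as the
name on both rails over the cover. The records are as required, and (b) is clear.

\emph{The poset $T$.} Write $v=g_1\cdots g_n$, and put
\[
C=\{a'_i\}\cup V,\qquad C'=\{a_i\}\cup V',\qquad
\beta=\up y\cup\up b'_0,\qquad\beta'=\up y'\cup\up b_0 .
\]
The points are the pairs $(k,U)$, where $k\in\N$, and the cut $U$ is $\beta$,
$\beta'$, or $\up c$ with $c\in C\cup C'$.

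On the unprimed ladder, the horizontal cuts are $\beta$, $\beta'$, and $\up c$
for $c\in C$. The only other cut crossing the $j$th square is $\up a_j$. We name
$(k,\up a_j)$ by $k$ on both rails of that square. Choose a bijection $\nu$ from
the horizontal points to $R$, which takes those with cut $\beta'$ onto
$(\Gamma\smallsetminus\{1\})\times\N$ and the others onto $\{1\}\times\N$. All four
sets are countably infinite, so this is possible. Name a horizontal point $\omega$
by $\nu(\omega)g_1\cdots g_i$ on the $i$th rung. Treat the primed ladder
symmetrically.

The cover $[y,t_\ell]$ is crossed only by the points $(k,\up t_\ell)$, which we
name $k$ there. All other points crossing $[0,t_\ell]$ cross $[0,y]$. So (a) holds
for (iv). Condition (b) follows from
\[
\up b_i=\up a_i\cap\up y,\qquad\up b'_i=\up a'_i\cap\up y',\qquad
\up1=\up y\cap\up y' .
\]

For $r\in R$, let $\omega^-(r)$ and $\omega^+(r)$ be the points named $r$ on the
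first and on the last unprimed rung. Their images under $\nu$ are $r$ and
$rw^{-1}$. Since $w\neq1$, these cannot both lie in $\{1\}\times\N$. Therefore
\begin{equation}\label{eq:key}
\text{at least one of $\omega^-(r)$ and $\omega^+(r)$ has cut $\beta'$.}
\end{equation}
Note that $\beta'$ misses $C$, and contains $V'$ and every $b'_i$.

\emph{The poset $Z$.} Its order is generated by the lower end, the marked ladder,
the upper end, and the relations $t_\ell<y'$. For $r\in R$, take a point which is
horizontal on the ladder with names $r,rg_0,r$, has the record of $\omega^-(r)$ on
the lower end, and has the record of $\omega^+(r)$ on the upper end. The subset so
described is an up-set. Indeed, if it contains $t_\ell$, then $\omega^-(r)$ does
not have cut $\beta'$, so $\omega^+(r)$ does by~\eqref{eq:key}, and the subset
contains $y'$.

Add the points $(k,\up c)$ for $k\in\N$ and $c\in\{a_0,a_1,a_2\}\cup V'$. Those
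with $c=a_0$ cross the lower end, those with $c\in V'$ cross the upper end, and we
name them there as in $T$. Those with $c=a_1$ or $c=a_2$ cross one marked square,
and are named $k$ on its rails. The records on the marked squares are now as
required. The records on the two ends are exactly those found in $T$, which gives
(a) for (iii).

It remains to check (b) for $Z$. We use~\eqref{eq:key} three times. If
$\omega^-(r)$ has cut $\up c$ with $c\in C$, then the point $r$ has cut $\up c$ in
$Z$. If $\omega^+(r)$ has cut $\up y$, then $r$ has cut $\up b_0$. If
$\omega^+(r)$ has cut $\up a'_j$, then $r$ has cut $\up b_0\cup\up b'_j$. The
remaining principal up-sets of $Z$ are
\[
\up b_i=\up a_i\cap\up b_0,\qquad
\up b'_j=\up y'\cap(\up b_0\cup\up b'_j),\qquad\up1=\up y'\cap\up b_0 .
\]

\emph{The poset $Z'$} is treated in the same way, with primed and unprimed symbols
exchanged.
\end{proof}

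\subsection{The undecidability theorem}

\begin{theorem}\label{thm:undec}
For each of the following properties, there is no algorithm that decides whether a
given finite reduced posetal $2$-Segal set $X$ has it.
\begin{enumerate}
\item $X\simeq S_\bullet(\EE)$ for an ordinary proto-exact category $\EE$.
\item $X\simeq S_\bullet(\EE)$ for a proto-exact $\infty$-category $\EE$.
\item $X$ admits a monomorphism into $S_\bullet(\CC)$ for a Waldhausen
$\infty$-category $\CC$.
\end{enumerate}
More precisely, $X_w$ has all three properties if $w\neq1$ in $\Gamma$, and none of
them if $w=1$.
\end{theorem}

\begin{proof}
Property (1) implies (2), which implies (3) by Remark~\ref{rem:wald}. If $w\neq1$,
then $X_w$ satisfies (1) by Proposition~\ref{prop:nontrivial}. Suppose $w=1$. Any
map $X_w\to S_\bullet(\CC)$ is a right exact representation. By
Proposition~\ref{prop:trivial} and Lemma~\ref{lem:Xw}, it sends two distinct edges
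to the same component of $S_1(\CC)=\CC^\simeq$. So (3) fails. Since $X_w$ is
computable from $w$, an algorithm for any of the three properties would solve the
word problem of $\Gamma$.
\end{proof}

\begin{remark}
No group is needed for a single counterexample. Take $v$ and $z$ to be empty and
omit the relation posets. The proofs of Lemma~\ref{lem:Xw} and
Proposition~\ref{prop:trivial} still apply. They give a $2$-Segal set, glued from
three posets with twelve elements each, which embeds into the Waldhausen
construction of no proto-exact or Waldhausen $\infty$-category.
\end{remark}

\begin{remark}
If instead we keep only the relation posets, we obtain a finite $2$-Segal set $X$
with lattice intervals. In $\F X$ we have $\gamma_{zw}=\gamma_z$ if $w=1$, and the
action on $R$ shows the converse. So the homological $\infty$-category of
Theorem~\ref{thm:main} can have unsolvable word problem even when $X$ is finite.
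\end{remark}

\appendix

\section{Standard facts}

\begin{fact}[\cite{DK,GKT1,unital,BOORS4,HK}]\label{fact:dec}
If $X$ is $2$-Segal, then $\decbot X$, $\dectop X$, and the edgewise subdivision
$\sd X$ are Segal, and the maps $\decbot X\to X$ and $\dectop X\to X$ are culf. If
$f$ is culf, then $\sd f$ is a right fibration.
\end{fact}

\begin{fact}[{\cite[Appendix~A]{KM}}]\label{fact:surj}
If $Y\to X$ is culf and surjective on components in each degree, and $Y$ is
$2$-Segal, then $X$ is $2$-Segal.
\end{fact}

\begin{fact}[{\cite[Theorem~7.3.3 and its proof]{DK}}]\label{fact:S}
For a proto-exact $\infty$-category $\EE$, the simplicial space $S_\bullet(\EE)$ is
reduced and $2$-Segal. Taking top rows identifies $\decbot S_\bullet(\EE)$ with the
subcategory of admissible monos. Dually, $\dectop S_\bullet(\EE)$ is the
subcategory of admissible epis.
\end{fact}

\begin{fact}[\cite{AF}]\label{fact:exp}
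Let $\CC'\to\CC$ be a left fibration, or the inclusion of a subcategory that
contains both factors in every factorization of any of its morphisms. Then it is
exponentiable: pullback along it preserves colimits of $\infty$-categories over
$\CC$. Consequently $\Lc(K\times_\CC\CC')\simeq\Lc K\times_\CC\CC'$ for every
simplicial space $K$ over $\CC$, since both sides preserve colimits in $K$ and
agree on simplices.
\end{fact}

\begin{fact}\label{fact:descent}
Let $\DD_i\to\CC_i$ be a diagram of left fibrations whose transition squares are
pullbacks. Then $\colim\DD_i\to\colim\CC_i$ is a left fibration, and its pullback
to $\CC_i$ is $\DD_i$. Indeed, straightening~\cite{HTT} produces a left fibration
with these pullbacks, and Fact~\ref{fact:exp} identifies it with the colimit.
\end{fact}

\begin{fact}\label{fact:initial}
An object $x$ of an $\infty$-category is initial if there is a natural
transformation $\mathrm{const}_x\to\id$ whose component at $x$ is an equivalence.
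The functor $\Lc$ preserves finite products~\cite{Rezk}, so it takes simplicial
homotopies to natural transformations.
\end{fact}

\end{document}
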